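# On convex lattice sets and discrete tomography in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithmic theory of convexity in discrete tomography is planar, while the crystals that motivate it are three-dimensional. We determine the complexity of reconstructing convex lattice sets in $\mathbb Z^d$, $d\ge3$, for every set of two to four X-ray directions and for every set of two or more coplanar directions. The task is polynomial-time solvable if four of the directions are coplanar and have cross ratio outside $\{4/3,3/2,2,3,4\}$. In all other cases, and in particular for any two or three directions, it is NP-hard, deciding uniqueness is coNP-complete, and counting the solutions is #P-complete. For these sets of directions, convexity therefore makes reconstruction tractable only when it makes the solution unique.

## 1 Introduction

Electron microscopy can count the atoms in the columns of a small crystal, but usually only along very few directions. The silver nanoparticle in [17], for instance, was reconstructed from two. Such data leave many solutions, so prior knowledge about the shape is needed, and convexity is the natural candidate. This paper asks whether a convex solution can be found efficiently.

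More specifically, we are given the number of points of an unknown set $F\subseteq\mathbb Z^d$ on each line parallel to one of finitely many fixed directions. We seek such a set with $F=\mathbb Z^d\cap\operatorname{conv}F$. Without convexity, the task is polynomial-time solvable for two directions [16] and NP-hard for three or more [10].

Gardner and Gritzmann [9] showed that suitable sets of four coplanar directions determine convex lattice sets uniquely. Brunetti and Daurat [4, 6] gave a polynomial-time algorithm for these directions in the plane. For directions that do not give uniqueness, the question has been pursued since the 1990s, again in the plane. The reconstruction of $hv$-convex polyominoes from row and column sums is tractable [3, 5], Chrobak and Dürr [5] asked about true convexity, and Gerard [11] treated the so-called fat convex sets. See [2] for a survey. For $d\ge3$ we know of no algorithm beyond the slice-by-slice use of planar uniqueness. Nor do we know of an earlier hardness result for reconstructing convex lattice sets from X-rays in any dimension.

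Our main contribution is a dichotomy in every dimension $d\ge3$ (Thm. 2). For at most four directions, and for any number of coplanar directions, the slice-by-slice case is the only tractable one unless P = NP. In particular, convexity turns the easy problem for two directions into an NP-hard one (Thm. 1). Hardness also holds for some large sets of directions, such as the nine coordinate axes and face diagonals of $\mathbb Z^3$ (Cor. 2).

The proof carries over the central idea of the hardness proof of Alpers and Gritzmann [1] for double-resolution imaging, which builds on [10]. They store truth values in small switchable patterns on a *circuit board*, freeze all other pixels, and transmit the values by line sums in alternating directions. One transmission gives only a one-sided conclusion, but two opposite transmissions around a closed circuit exclude all unwanted states. Their local rules come from block constraints, which are not available here. We instead draw the board on the boundary of a polytope. Convexity supplies one-sided local rules, and the X-rays transmit the complemented assignment to a mirror image of the board, which supplies the opposite rules.

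Three further ingredients have precedents. Regular polygons and symmetric polyhedra are classical sources of non-uniqueness [8, 9]. Our way of freezing points is a variant of the additivity criterion of Fishburn, Lagarias, Reeds and Shepp [7]. Points on a paraboloid, with blocking points between them, were used by Giannopoulos, Knauer and Werner [13] to prove the hardness of finding large empty convex subsets in $\mathbb R^3$. We also mention Gerard's convex aggregation problems [12], in which the alternatives are prescribed freely and need not arise from X-rays.

## 2 Notation and Main Results

Let $[k]:=\{1,\dots,k\}$ and $B_n:=[-n,n]^d\cap\mathbb Z^d$. A finite set $F\subseteq\mathbb Z^d$ is *convex* if $F=\mathbb Z^d\cap\operatorname{conv}F$. An integer vector is *primitive* if its coordinates have greatest common divisor 1. The segment between two lattice points contains no further lattice point if, and only if, their difference is primitive.

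A *direction* is a line through the origin spanned by a rational vector; we identify it with any vector that spans it. Throughout, $d\ge3$, and $D$ is a finite set of at least two directions. Neither $d$ nor $D$ is part of the input. The *X-ray* of $F$ in direction $u$ records $|F\cap\ell|$ for all lines $\ell$ parallel to $u$.

> **Convex$(D)$**
>
> *Instance:* $n\in\mathbb N$, and a number $k_\ell\in\mathbb N_0$ for every line $\ell$ that meets $B_n$ and is parallel to a direction in $D$.
>
> *Task:* Find a convex set $F\subseteq B_n$ with $|F\cap\ell|=k_\ell$ for all these lines, or decide that there is none.

Convexity of $F\subseteq B_n$ can be tested by solving one linear program for each point of $B_n\setminus F$. Hence the existence question is in NP and the counting problem is in #P.

**Theorem 1.** *For any two or three directions, Convex$(D)$ is NP-hard.*

Since $D$ is arbitrary, this covers every crystal lattice and every choice of two or three zone axes.

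Given a basis $b_1,b_2$ of a rational plane, we say that $tb_1+b_2$ has *slope* $t$ and that $b_1$ has slope $\infty$. Four directions with slopes $t_1<t_2<t_3<t_4\le\infty$ have the *cross ratio*
$$\frac{(t_3-t_1)(t_4-t_2)}{(t_3-t_2)(t_4-t_1)},$$
where the factors containing $t_4$ are omitted if $t_4=\infty$. A change of basis either preserves the cross ratio $\lambda$ or replaces it by $\lambda/(\lambda-1)$. The set
$$E:=\{4/3,\ 3/2,\ 2,\ 3,\ 4\}$$
is invariant under this substitution. Four coplanar directions form a *good quadruple* if their cross ratio is not in $E$. We use the following known result.

**Proposition 1** ([9]; [4, 6]). *Two different convex subsets of $\mathbb Z^2$ never have the same X-rays in the directions of a good quadruple. For such directions, the planar reconstruction task can be solved in time polynomial in $n$.*

**Theorem 2.** *Suppose that $|D|\le4$ or that $D$ is coplanar. If $D$ contains a good quadruple, then Convex$(D)$ can be solved in polynomial time. Otherwise it is NP-hard.*

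All hardness statements follow from one theorem. We call $D$ *reflective* if $\mathbb R^d$ has an inner product with rational Gram matrix such that:

- **(R1)** the orthogonal reflections $s_u$ in the hyperplanes $u^\perp$, $u\in D$, generate a finite group $W$;
- **(R2)** there is a vector $g$ such that $wg$ is a primitive integer vector for every $w\in W$;
- **(R3)** if $|D|=2$, then the two directions are orthogonal.

The group $W$ need not preserve $\mathbb Z^d$.

**Theorem 3.** *Let $D$ be reflective. From a Boolean circuit one can construct, in polynomial time, an instance of Convex$(D)$ whose solutions are in bijection with the satisfying inputs of the circuit. The solution belonging to a given satisfying input can be computed in polynomial time.*

**Corollary 1.** *Let $D$ be reflective; this includes all hard cases of Thms. 1 and 2. Then deciding whether a solution exists is NP-complete, deciding whether a given solution is unique is coNP-complete, and counting the solutions is #P-complete.*

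**Corollary 2.** *The same holds if $D$ is linearly independent, and if $D$ is contained in the set of the $d^2$ directions $e_i$, $e_i\pm e_j$.*

In particular, the hard cases of Thm. 2 are exactly those in which $D$ fails to determine convex lattice sets uniquely.

Section 3 identifies reflective sets of directions. Section 4 proves Thm. 3 and derives the other results. Section 5 describes what remains open.

## 3 Reflective Directions

We begin with sets that come from standard root systems.

**Lemma 1.** *The set $D$ is reflective in each of the following cases.*

(i) *There is a basis $b_1,\dots,b_d$ of $\mathbb Q^d$ such that $D$ is contained in the list*
$$b_1,\quad b_2,\quad b_1+b_2,\quad 3b_1+2b_2,\quad 2b_1+b_2,\quad 3b_1+b_2,\qquad b_3,\dots,b_d.$$

(ii) *Every direction in $D$ is of the form $e_i$ or $e_i\pm e_j$.*

*Proof.* Any two directions can be taken as $b_1$ and $b_3$ in (i). If $|D|=2$, we use such a basis.

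In case (i), put $\langle b_1,b_1\rangle=2$, $\langle b_1,b_2\rangle=-3$ and $\langle b_2,b_2\rangle=6$. Let $b_3,\dots,b_d$ be orthonormal and orthogonal to $b_1,b_2$. The first six vectors in the list are then the positive roots of $G_2$, whose reflections generate a dihedral group of order 12. So (R1) and (R3) hold. Every $w\in W$ maps $b_3$ to $\pm b_3$, so a primitive multiple of $b_3$ satisfies (R2).

In case (ii), use the standard inner product. Then $W$ consists of signed permutation matrices, and $g=e_1$ satisfies (R2). ∎

**Lemma 2.** *If $D$ is coplanar and contains no good quadruple, then $D$ is reflective.*

*Proof.* We may assume $|D|\ge3$. By Lem. 1(i), it suffices to find a rational basis of the plane in which all slopes lie in $\{\infty,0,1,3/2,2,3\}$.

Choose a basis in which three cyclically consecutive directions have slopes $\infty,0,1$. The set $R$ of the remaining slopes then lies in $(1,\infty)$. The quadruples $(0,1,\lambda,\infty)$ show that $R\subseteq E$.

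For $\lambda<\mu$ in $R$, the quadruples $(0,\lambda,\mu,\infty)$ and $(1,\lambda,\mu,\infty)$ give $\mu/\lambda\in E$ and $(\mu-1)/(\lambda-1)\in E$. Of the ten pairs in $E$, this leaves
$$(4/3,2),\quad(3/2,2),\quad(3/2,3),\quad(2,3),\quad(2,4),\quad(3,4).$$
The last pair is impossible, because $(0,1,3,4)$ has cross ratio $9/8$. Thus $R$ is contained in $\{3/2,2,3\}$, in $\{4/3,2\}$, or in $\{2,4\}$. In the first case we are done. In the other two, we change the basis so that the slopes transform by $t\mapsto3t/2$ and $t\mapsto1+t/2$, respectively. ∎

For four directions in general position, (R2) requires some arithmetic.

**Lemma 3.** *Four directions that span a three-dimensional space, and of which no three are coplanar, form a reflective set.*

*Proof.* Choose integer vectors $u_1,\dots,u_4$ along the directions such that $u_1+u_2+u_3+u_4=0$ and no prime divides all of their coordinates. For each prime $\pi$, fix a linear form $\chi_\pi:\mathbb Z^d\to\mathbb F_\pi$ that does not vanish on all $u_i$. After a renumbering specified below, put
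$$f_1:=u_1,\qquad f_2:=u_1+2u_2,\qquad f_3:=u_1+2u_3.$$
The four directions are then $f_1$, $f_2-f_1$, $f_3-f_1$ and $f_2+f_3$. Extend $f_1,f_2,f_3$ to a rational basis and declare it orthonormal. Then $W$ acts by signed permutations of $f_1,f_2,f_3$ and fixes the other basis vectors. This gives (R1).

Let $n_\pi$ be the number of indices $k$ with $\chi_\pi(f_k)\ne0$. For odd $\pi$ we have $n_\pi\ge1$, since each $2u_i$ is an integer combination of the $f_k$. We now choose the numbering so that $n_2$ and $n_3$ are odd.

At least two of the $u_i$ satisfy $\chi_2(u_i)\ne0$. Take one of them as $u_1$. If $\chi_3$ vanishes on exactly one of the four vectors, avoid that vector. Then $n_2=3$. With $\alpha_i:=\chi_3(u_i)$, the values $\chi_3(f_k)$ are $\alpha_1$, $\alpha_1-\alpha_2$ and $\alpha_1-\alpha_3$.

- If $\alpha_1\ne0$, then two of the other three values are both equal to $\alpha_1$ or both different from it. Number them 2 and 3. Then $n_3\in\{1,3\}$.
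- If $\alpha_1=0$, then by the choice of $u_1$ we can arrange $\alpha_2=0\ne\alpha_3$. Then $n_3=1$.

Next, for each prime $\pi$ we find $\gamma\in\mathbb Z^3$ such that $\chi_\pi$ is nonzero on the whole orbit of $\sum_k\gamma_kf_k$. If $n_\pi=3$, take $\gamma=(1,0,0)$. If $n_\pi=1$, take $\gamma=(1,1,1)$. If $n_\pi=2$, then $\pi\ge5$; let $x,y$ be the two nonzero values. Take $\gamma=(1,1,1)$ if $x\ne\pm y$. Otherwise take $\gamma=(0,1,2)$, for which all values on the orbit lie in $\{\pm x,\pm2x,\pm3x\}$.

The vectors $f_1,f_2,f_3$ are linearly dependent modulo only finitely many primes. By the Chinese remainder theorem, one nonzero $\gamma$ serves all of these primes. None of them divides all entries of $\gamma$, so we may divide $\gamma$ by the greatest common divisor of its entries. Put $g:=\sum_k\gamma_kf_k$. For $w\in W$, the vector $wg$ is nonzero modulo each of these primes by construction. It is nonzero modulo every other prime by linear independence. This proves (R2). ∎

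The last lemma will freeze all points outside the circuit board. From now on, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the inner product in the definition of a reflective set.

**Lemma 4.** *Let $D$ be reflective. For finite $F\subseteq\mathbb Z^d$, the number $\sum_{x\in F}\|x\|^2$ depends only on the X-rays of $F$ in the directions of $D$.*

*Proof.* If a function is constant on every line parallel to some $u\in D$, then its sum over $F$ is determined by the X-ray in direction $u$. It therefore suffices to write $\|x\|^2$ as a sum of such functions.

Use coordinates $x_1,\dots,x_d$ with respect to a basis that begins with two directions $u_1,u_2\in D$. Every quadratic monomial other than $x_1x_2$ is constant along $u_1$ or along $u_2$. If $|D|=2$, the monomial $x_1x_2$ does not occur, by (R3).

Otherwise let $u_3$ be a third direction. If it is independent of $u_1,u_2$, take it as the third basis vector; then $x_1x_2$ is constant along $u_3$. If not, scale the vectors so that $u_3=u_1+u_2$, and use $2x_1x_2=x_1^2+x_2^2-(x_1-x_2)^2$. ∎

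## 4 Circuit Boards on Convex Surfaces

We transform from the following version of not-all-equal satisfiability.

> **NAE**
>
> *Instance:* Boolean variables $\tau_1,\dots,\tau_T$ and triples $(\tau_{t(3s-2)},\tau_{t(3s-1)},\tau_{t(3s)})$, $s\in[S]$. Repetitions are allowed.
>
> *Task:* Find a *valid* assignment, i.e., one with $\tau_1=0$ in which no triple is constant.

Circuits are encoded in the standard way (cf. [15]). Write the circuit with NAND gates. Introduce $\tau_1$ and one variable for each input and each gate. For a gate $\gamma$ with inputs $\alpha,\beta$, use the triples $(\alpha,\gamma,\tau_1)$, $(\beta,\gamma,\tau_1)$ and $(\alpha,\beta,\gamma)$. When $\tau_1=0$, they say precisely that $\gamma=\neg(\alpha\wedge\beta)$. For the output $\omega$, add $(\omega,\tau_1,\tau_1)$. The valid assignments are then in bijection with the satisfying inputs.

*Key ideas of the proof of Thm. 3.* Consider $D=\{e_1,e_2\}$ in $\mathbb Z^3$, and a polytope $Q$ that is invariant under the maps $(x,y,z)\mapsto(\pm x,\pm y,z)$. Four boundary points $(\pm x,\pm y,z)$ form a rectangle, and its two diagonal pairs have the same X-rays. The choice of a diagonal stores one bit. Lem. 4 will show that such choices are the only freedom in our instances.

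Now let two such points be the ends of an edge of $Q$, and let the data exclude a lattice point between them. Convexity says that the two ends are not both present. On the mirror image of the edge both bits are complemented, so the two ends are not both absent either. The edge thus acts as a negating *wire*.

In the same way, a parallelogram with an excluded centre lets two wires cross, and a suitable triangle tests a triple. We arrange these chips in the plane, lift them to a paraboloid so that they become faces, and let $W$ produce the mirror images. Condition (R2) ensures that the sides of the chips contain no unwanted lattice points in any of these images.

*Proof of Thm. 3.* Let an instance of NAE be given.

**The board.** Let $H$ be the subgraph of the unit grid formed by:

- the vertical *track* from $(t,0)$ to $(t,3S+1)$, for each $t\in[T]$;
- the horizontal *strand* from $(t(k),k)$ to $(T+1,k)$, for each $k\in[3S]$;
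- the vertical path from $(T+1,3s-2)$ to $(T+1,3s)$, for each $s\in[S]$;
- the *pin edge* from $(1,-1)$ to $(1,0)$.

The nodes $(t,k)$ with $k\in[3S]$ and $t(k)<t\le T$ are *crossing nodes*. The nodes $(T+1,3s-1)$ are *clause nodes*; each has a left, an upper and a lower neighbour. All other nodes are *plain*.

We define a set $V\subseteq\mathbb Z^2$ of *board points*. A plain node $v$ contributes the point $6v$. The point $p_0:=(6,-6)$ is the *pin*. A crossing or clause node $v$ contributes a *port* $6v+(v'-v)$ for each neighbour $v'$. A clause node also contributes the point $6v$, which we call *raised*. Put $\varepsilon(p):=1$ for raised points and $\varepsilon(p):=0$ for all others.

Each edge $vv'$ of $H$ now has a board point at either end, namely a port or the point of a plain node. Call the right and upper ports of crossing nodes *negative*, and all other end points *positive*. Let $p,q$ be the end points of $vv'$. If their signs differ, or if $vv'$ is the pin edge, then $\{p,q\}$ is a *wire*. Otherwise we add $r:=3(v+v')$ to $V$, and $\{p,r\}$ and $\{r,q\}$ are wires. Every wire is horizontal or vertical and has length between 2 and 6.

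The *chips* are the wires, the sets of four ports of a crossing node, and the sets consisting of the three ports and the raised point of a clause node. Every board point belongs to a chip.

A map $\xi:V\setminus\{p_0\}\to\{0,1\}$ is *consistent* if it satisfies the following conditions.

- **(C1)** The ends of each wire not containing $p_0$ have different values.
- **(C2)** Opposite ports of each crossing node have different values.
- **(C3)** At a clause node with left port $l$, other ports $p,q$ and raised point $m$, we have $\xi(m)\ne\xi(l)$, and $\xi(p)=\xi(q)$ implies $\xi(m)=\xi(p)$.
- **(C4)** The other end of the wire containing $p_0$ has value 0.

**Claim 1:** The consistent maps are in bijection with the valid assignments.

Let the *signal* of an end point $p\ne p_0$ be $\xi(p)$ if $p$ is positive, and $1-\xi(p)$ if it is negative. Conditions (C1) and (C2) say that the signal is preserved along each edge other than the pin edge, and straight through each crossing. They also determine the values of the added points $r$.

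So these two conditions amount to choosing one value $\tau_t$ for each track. That value reaches the clause ports of the strands starting on the track. Condition (C3) determines $\xi(m)$, and it can be met exactly when the three ports do not all have the same value. Condition (C4) says $\tau_1=0$. This proves the claim.

**Claim 2:** For every chip $\Gamma$ there is a point $c\in\operatorname{conv}\Gamma$ such that $|p-c|^2+\varepsilon(p)$ attains its minimum over $V$ exactly on $\Gamma$. Here $|\cdot|$ is the usual norm of $\mathbb R^2$.

For the chip of a crossing or clause node $v$, take $c=6v$. The function equals 1 on $\Gamma$, and all other board points are at distance at least 3 from $c$.

For a wire $\{p,q\}$, take its midpoint. All board points lie on the horizontal and vertical lines through $6\mathbb Z^2$. The closed disc with diameter $[p,q]$ meets these lines only in $[p,q]$. This segment contains no further board point, and its ends are not raised. This proves the claim.

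**The lift.** The following objects depend only on $D$. Since $W$ is finite and rational,
$$\Lambda:=\bigcap_{w\in W}w\mathbb Z^d$$
is a $W$-invariant sublattice of $\mathbb Z^d$ of finite index. Fix $N\ge2$ with $N\mathbb Z^d\subseteq\Lambda$. By (R2), $g$ lies in $\Lambda$, and it is primitive in $\Lambda$.

The reflecting hyperplanes of $W$ are its *mirrors*, and the components of their complement are its open *chambers*. We use two standard facts [14, Ch. 1]. First, $W$ permutes the chambers simply transitively. Second, if $x,y$ lie in the same open chamber, then
$$\langle y,wx\rangle<\langle y,x\rangle\qquad\text{for all }w\in W\setminus\{1\}.\tag{1}$$
Indeed, if $wx$ is in a different chamber, then some mirror separates it from $y$. Reflecting $wx$ in that mirror increases the inner product with $y$, so the maximum is attained only at $w=1$.

The vectors $\nu$ with $\langle\nu,\Lambda\rangle\subseteq\mathbb Z$ and $\langle\nu,g\rangle=1$ form a $(d-1)$-dimensional affine lattice. Its affine hull misses the origin, so it is not covered by the finitely many mirrors. Fix such a $\nu$ in an open chamber $K$; it is rational. As $d\ge3$, we can fix linearly independent vectors $a,b\in\Lambda$ orthogonal to $\nu$. Then $g,a,b$ are independent, and we can choose $\nu_1,\nu_2$ with
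$$\langle\nu_1,Na\rangle=\langle\nu_2,Nb\rangle=1,\qquad \langle\nu_1,g\rangle=\langle\nu_1,b\rangle=\langle\nu_2,g\rangle=\langle\nu_2,a\rangle=0.$$

Translate the board by $(0,J)$, where $J\in\mathbb N$. This does not affect Claims 1 and 2. For a board point $p=(i,j)$ and a point $c=(c_1,c_2)$, put
$$\psi(p):=M\nu+jg+Nia+N\bigl(i^2+j^2+\varepsilon(p)\bigr)b,\qquad \nu_c:=2c_2\nu+2c_1\nu_1-\nu_2,$$
where $M\in\mathbb N$ satisfies $M\nu\in\Lambda$. Then $\psi$ maps $V$ injectively into $\Lambda$, and
$$\langle\nu_c,\psi(p)\rangle=\langle\nu_c,M\nu\rangle+|c|^2-\bigl(|p-c|^2+\varepsilon(p)\bigr).\tag{2}$$

The points $c$ of Claim 2 satisfy $|c_1|\le6(T+1)$ and $c_2\ge J-6$. Since $K$ is an open cone containing $\nu$, a suitable $J=O(T)$ places all their vectors $\nu_c$ in $K$. A suitable $M=O((S+T)^2)$ then places $\psi(V)$ in $K$. We fix these values.

**Claim 3:** Let $w\in W$, and let $p,q$ be different board points.

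(i) If their second coordinates differ by 1, then $w(\psi(p)-\psi(q))$ is primitive.

(ii) If $\{p,q\}$ is a wire, a pair of opposite ports of a crossing node, or the left port and the raised point of a clause node, then $w(\psi(p)-\psi(q))$ is not primitive.

(iii) The raised point of a clause node is lifted to the midpoint of its lifted upper and lower ports.

In (i), the difference $\psi(p)-\psi(q)$ is, up to sign, $x=g+Ny$ with $y\in\Lambda$ and $\langle\nu,y\rangle=0$. Suppose $wx\in\pi\mathbb Z^d$ for a prime $\pi$. If $\pi$ divides $N$, then $wg=wx-Nwy\in\pi\mathbb Z^d$, contrary to (R2). Otherwise, $(N/\pi)wx\in N\mathbb Z^d\subseteq\Lambda$, so $(N/\pi)x\in\Lambda$. Then $N/\pi=\langle\nu,(N/\pi)x\rangle$ is an integer, again a contradiction.

In (ii), the lifted difference of a horizontal pair lies in $N\Lambda$. For a vertical pair $(i,j),(i,j+k)$, it equals $k\bigl(g+N(2j+k)b\bigr)\in k\Lambda$, and $k\ge2$. Statement (iii) follows from $(j-1)^2+(j+1)^2=2(j^2+1)$.

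**The instance.** Put
$$A:=\{w\psi(p):w\in W,\ p\in V\}\subseteq\Lambda,\qquad Q:=\operatorname{conv}A.$$
Since $\psi(V)\subseteq K$, the points $w\psi(p)$ are distinct for distinct pairs $(w,p)$. For a chip $\Gamma$ and $w\in W$, we call $\operatorname{conv}(w\psi(\Gamma))$ a *chip face*.

**Claim 4:** Each chip face is a face of $Q$, exposed by a vector that is orthogonal to no $u\in D$. Its points in $A$ are exactly those of $w\psi(\Gamma)$.

By (2) and Claim 2, the function $\langle\nu_c,\cdot\rangle$ attains its maximum over $\psi(V)$ exactly on $\psi(\Gamma)$. By (1), the same is true over $A$. Now apply $w$. The vector $w\nu_c$ lies in an open chamber, and hence on no mirror $u^\perp$. This proves the claim.

Let $C$ be the set of lattice points of $Q$ that lie in no chip face. For every map $\xi:V\setminus\{p_0\}\to\{0,1\}$, consistent or not, put
$$F(\xi):=C\cup\{\psi(p_0)\}\cup\{w\psi(p):\xi(p)=1,\ \det w=1\}\cup\{w\psi(p):\xi(p)=0,\ \det w=-1\},$$
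where $p$ ranges over $V\setminus\{p_0\}$. Our instance consists of an integer $n=O((S+T)^2)$ with $Q\subseteq[-n,n]^d$, and the X-rays of $F(0)$, where $0$ is the zero map.

**Claim 5:** The finite subsets of $\mathbb Z^d$ with these X-rays are exactly the sets $F(\xi)$.

Let $\ell$ be a line parallel to $u\in D$ that meets $Q$. The reflection $s_u$ maps both $Q$ and $\ell$ onto themselves. So $Q\cap\ell$ is a segment $[y,s_uy]$, and it consists of the points of $\ell$ of norm at most $\|y\|$. By Claim 4, a chip face can meet $\ell$ only in an end of this segment.

Thus $F(\xi)\cap\ell$ consists of all lattice points of $\ell$ of norm less than $\|y\|$, together with some of the two ends. Both $A$ and the union of the chip faces are $W$-invariant, so there are four cases.

- If $y$ lies in no chip face, then every end that is a lattice point is included.
- If $y$ lies in a chip face but not in $A$, then neither end is included.
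- If $y\in W\psi(p)$ with $p\ne p_0$, then exactly one end is included.
- If $y\in W\psi(p_0)$, then an end is included only if it equals $\psi(p_0)$.

In every case $|F(\xi)\cap\ell|$ is independent of $\xi$. Hence all the sets $F(\xi)$ have the prescribed X-rays.

Moreover, $F(0)\cap\ell$ minimizes the sum of squared norms among all subsets of $\ell\cap\mathbb Z^d$ of its cardinality. A second minimizer exists only if both ends are lattice points and exactly one of them is included. In that case $y\in A$, and the second minimizer arises by exchanging the two ends.

Now let $F$ have the prescribed X-rays, and fix $u\in D$. On each line parallel to $u$, the sum of squared norms over $F$ is at least that over $F(0)$. By Lem. 4, the totals are equal. So $F$ is a minimizer on every such line, for every $u\in D$. In particular, $F\setminus A=C$.

For $p\ne p_0$, the set $F$ contains exactly one of $y$ and $s_uy$, for all $y\in W\psi(p)$ and all $u\in D$. The reflections $s_u$ generate $W$ and have determinant $-1$. Hence $F$ contains either exactly the points $w\psi(p)$ with $\det w=1$, or exactly those with $\det w=-1$.

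Finally, let $y\in W\psi(p_0)$ be different from $\psi(p_0)$. As $|D|\ge2$, some line through $y$ in a direction of $D$ misses $\psi(p_0)$. On this line the minimizer is unique and omits $y$. So $y\notin F$, and $|F|=|F(0)|$ forces $\psi(p_0)\in F$. Thus $F=F(\xi)$ for some $\xi$.

**Claim 6:** The set $F(\xi)$ is convex if, and only if, $\xi$ is consistent.

Write $F=F(\xi)$. Every lattice point of $Q$ outside $F$ lies in a chip face $\Phi$. Since $\Phi$ is a face of $Q\supseteq F$, we have
$$\Phi\cap\operatorname{conv}F=\operatorname{conv}(F\cap\Phi).$$
So $F$ is convex if, and only if, $F\cap\Phi$ is convex for every chip face $\Phi$.

For $\Phi=\operatorname{conv}(w\psi(\Gamma))$, Claim 4 gives $F\cap\Phi=w\psi(\Gamma')$ for a subset $\Gamma'\subseteq\Gamma$. By Claim 3, the subsets $\Gamma'$ with convex image are the following, regardless of $w$.

| Chip $\Gamma$ | Subsets with convex image |
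|---|---|
| wire | the proper subsets |
| crossing | the subsets containing no pair of opposite ports |
| clause $\{l,p,q,m\}$ | the subsets that do not contain $\{l,m\}$, and that contain $m$ if they contain $\{p,q\}$ |

Indeed, every excluded subset has a missing lattice point between two of its points. Every listed subset has at most one point, or is a pair with primitive difference, or is the triple $\{p,m,q\}$, whose image consists of three consecutive lattice points of a line.

Let $\Gamma$ be a chip that does not contain $p_0$. Then $\Gamma'=\Gamma\cap\xi^{-1}(1)$ if $\det w=1$, and $\Gamma'=\Gamma\cap\xi^{-1}(0)$ if $\det w=-1$. Both signs occur in $W$. Requiring both subsets to appear in the table gives precisely (C1), (C2) and (C3).

For the wire containing $p_0$, the pin belongs to $\Gamma'$ only when $w=1$, and this gives (C4). The claim follows.

The map $\xi\mapsto F(\xi)$ is injective. So Claims 1, 5 and 6 give the required bijection. The box $B_n$ has polynomially many points, and membership in $Q$ or in a chip face can be decided by linear programming. Hence the instance, and the set $F(\xi)$ for a given $\xi$, can be computed in polynomial time. ∎

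By Claim 5, the restriction to $B_n$ plays no role in these instances. We now derive the remaining results.

*Proof of Thms. 1 and 2.* Suppose $D$ contains a good quadruple, spanning a plane $P$. The lattice points in a translate of $P$ that meets $B_n$ form a copy of $\mathbb Z^2$, and every solution meets this translate in a convex lattice set. By Prop. 1, each such section is unique and can be found in polynomial time. The union of the sections is the only candidate. We test whether it is convex, lies in $B_n$, and has all the prescribed X-rays.

Suppose $D$ contains no good quadruple. If $D$ is coplanar, it is reflective by Lem. 2. Otherwise $|D|\in\{3,4\}$, and there are three possibilities:

- $D$ is linearly independent, and Lem. 1(i) applies.
- $D$ consists of three coplanar directions and one further direction. These can be written as $b_1,b_2,b_1+b_2,b_3$, and Lem. 1(i) applies again.
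- $D$ is as in Lem. 3.

In every case Thm. 3 gives NP-hardness. This proves Thm. 2, of which Thm. 1 is a special case. ∎

*Proof of Cors. 1 and 2.* Deciding and counting the satisfying inputs of a circuit are NP-complete and #P-complete, respectively. Thm. 3 preserves the number of solutions.

For uniqueness, let a circuit with input $y$ be given. Form a circuit with input $(y_0,y)$ that accepts the all-zero input, and otherwise accepts exactly when $y_0=1$ and the given circuit accepts $y$. By Thm. 3, we can compute the solution belonging to the all-zero input. It is the only solution if, and only if, the given circuit is unsatisfiable. A second solution certifies non-uniqueness, so the problem is in coNP.

This proves Cor. 1, and Cor. 2 follows with Lem. 1. ∎

## 5 Final Remarks

The instances in the proof of Thm. 3 are trivial without the convexity requirement. Claim 5 lists all lattice sets with the given X-rays, and they arise from one another by independent switches. The whole difficulty lies in selecting a convex one. The construction needs $d\ge3$ to lift a two-dimensional board, and it makes no statement about the plane.

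We have not classified all sets of five or more non-coplanar directions. Such a set is tractable if it contains a good quadruple, by the proof of Thm. 2, and it is hard if it is reflective. The other sets remain open. A complete answer for the uniqueness task is tied to the question of which directions determine convex lattice sets in $\mathbb Z^3$; see [2, 9]. We conjecture that, for $d\ge3$, Convex$(D)$ is NP-hard whenever two different convex lattice sets have the same X-rays in the directions of $D$.

## References

1. A. Alpers and P. Gritzmann. On double-resolution imaging and discrete tomography. *SIAM J. Discrete Math.* 32, 2018. arXiv:1701.04399.
2. A. Alpers and P. Gritzmann. On the reconstruction of static and dynamic discrete structures. arXiv:1809.06141, 2018.
3. E. Barcucci, A. Del Lungo, M. Nivat, and R. Pinzani. Reconstructing convex polyominoes from horizontal and vertical projections. *Theoret. Comput. Sci.* 155:321–347, 1996.
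4. S. Brunetti and A. Daurat. An algorithm reconstructing convex lattice sets. *Theoret. Comput. Sci.* 304:35–57, 2003.
5. M. Chrobak and C. Dürr. Reconstructing hv-convex polyominoes from orthogonal projections. *Inform. Process. Lett.* 69:283–289, 1999.
6. A. Daurat. Determination of Q-convex sets by X-rays. *Theoret. Comput. Sci.* 332:19–45, 2005.
7. P. C. Fishburn, J. C. Lagarias, J. A. Reeds, and L. A. Shepp. Sets uniquely determined by projections on axes II. Discrete case. *Discrete Math.* 91:149–159, 1991.
8. R. J. Gardner. *Geometric Tomography*, 2nd ed. Cambridge University Press, 2006.
9. R. J. Gardner and P. Gritzmann. Discrete tomography: Determination of finite sets by X-rays. *Trans. Amer. Math. Soc.* 349:2271–2295, 1997.
10. R. J. Gardner, P. Gritzmann, and D. Prangenberg. On the computational complexity of reconstructing lattice sets from their X-rays. *Discrete Math.* 202:45–71, 1999.
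11. Y. Gerard. Reconstruction of convex sets from one or two X-rays. *Fund. Inform.* 189:113–143, 2022.
12. Y. Gerard. Convex aggregation problems in $\mathbb Z^2$. In *Discrete Geometry for Computer Imagery*, Springer, 2019.
13. P. Giannopoulos, C. Knauer, and D. Werner. On the computational complexity of Erdős–Szekeres and related problems in $\mathbb R^3$. In *Algorithms – ESA 2013*, Springer, 2013.
14. J. E. Humphreys. *Reflection Groups and Coxeter Groups*. Cambridge University Press, 1990.
15. C. H. Papadimitriou. *Computational Complexity*. Addison-Wesley, 1994.
16. H. J. Ryser. Combinatorial properties of matrices of zeros and ones. *Canad. J. Math.* 9:371–377, 1957.
17. S. Van Aert, K. J. Batenburg, M. D. Rossell, R. Erni, and G. Van Tendeloo. Three-dimensional atomic imaging of crystalline nanoparticles. *Nature* 470:374–377, 2011.
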